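\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of the Fox--Sudakov theorem on\\ cycle-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fox and Sudakov, which answered a question of Duke, Erd\H{o}s, and R\"odl, and we extend its range from $\beta<1/5$ to $\beta<1/3$. For such $\beta$, any graph with $n$ vertices and $n^{2-\beta}$ edges has a subgraph with $(1-o(1))n^{2-2\beta}$ edges in which any two edges belong to a common cycle of length at most 8, and any two adjacent edges to one of length at most 6. The proof consists of one first-moment count and three short cases.
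\end{abstract}

\section{Introduction}

Call a graph {\it $C_{2\ell}$-connected} if any two of its edges belong to a common even cycle of length at most $2\ell$. Call it {\it strongly $C_{2\ell}$-connected} if, in addition, any two adjacent edges belong to a common even cycle of length at most $2\ell-2$. When these terms are applied to a subgraph, the cycles must stay inside that subgraph.

Duke, Erd\H{o}s, and R\"odl \cite{DE,DER84,DER91} investigated how large a subgraph of this kind is forced by a given number of edges. In 1984 they raised the following question (see also \cite{ChGr}).

\begin{problem}\label{problem}
Does there exist $c>0$ such that, for all small enough $\beta$, each graph with $n$ vertices and $n^{2-\beta}$ edges has a $C_8$-connected, or even a strongly $C_8$-connected, subgraph with $cn^{2-2\beta}$ edges?
\end{problem}

A disjoint union of equal cliques shows that the exponent $2-2\beta$ cannot be raised. Duke, Erd\H{o}s, and R\"odl reached this exponent for $C_{12}$-connected subgraphs \cite{DER84}. Later they treated $C_8$-connected subgraphs of graphs of constant density, using the regularity lemma \cite{DER91}.

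Fox and Sudakov \cite{FS} solved Problem \ref{problem}. They showed that for $0<\beta<1/5$ and large $n$ there is always a strongly $C_8$-connected subgraph with at least $\frac{1}{64}n^{2-2\beta}$ edges. Recently Li \cite{Li} obtained a $C_8$-connected subgraph with $\Omega(n^{2-2\beta})$ edges for all $\beta\le 1/3$, without the condition on adjacent edges. Here we prove the following by an argument shorter than either of theirs.

\begin{theorem}\label{main}
Let $k\ge1$ and $n\ge 16k^3$. Every graph $G$ with $n$ vertices and at least $n^2/k$ edges has a strongly $C_8$-connected subgraph with at least
$$\Big(1-4\sqrt{k^3/n}\Big)\frac{n^2}{k^2}$$
edges.
\end{theorem}

For $k=n^\beta$ with $0<\beta<1/3$ fixed, this bound is $(1-o(1))n^{2-2\beta}$. So Theorem \ref{main} contains the theorem of Fox and Sudakov, with a wider range and a better constant.

As in \cite{FS} and \cite{Li}, we build the subgraph on the neighborhood of one vertex $w$. We also use the basic observation behind dependent random choice \cite{Go,SSV,DRC}, that a pair with few common neighbors lies in few neighborhoods. The main difficulty is to keep the common neighbors that close the cycles inside the subgraph. Fox and Sudakov achieve this with an auxiliary codegree graph, Tur\'an's theorem and several rounds of deletion. Li selects a random set of ``anchors'' in $N(w)$ with pairwise large codegrees, using a degree-weighted count of bad pairs and a second-moment argument. He then adds connecting edges and routes cycles through them and through $w$, treating the different kinds of edges separately.

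Random anchors, the weighted count and routing through $w$ all appear in our proof, and the credit for them belongs to \cite{Li}. The new point is to require large codegree {\it between the anchors and the other neighbors of $w$ that we keep}, and to require nothing of two anchors. The subgraph is then the union of all paths of length two between two sets. The paths that close the cycles are of this same kind, so they lie in the subgraph automatically. The size of the subgraph follows from linearity of expectation, with no preliminary control of the degrees.

\section{Proof of Theorem \ref{main}}

Let $H$ be a spanning bipartite subgraph of $G$ containing at least half of the edges. Its average degree $d$ satisfies $d\ge n/k\ge1$. All neighborhoods are taken in $H$, and we write $N(u,v)=N(u)\cap N(v)$. Say that a vertex $c$ is {\it bad for} a vertex $b$ if $c=b$ or $|N(b,c)|\le3$.

Given a set $R$ of vertices and a vertex $w$, put
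$$C_w=N(w)\cap R,\qquad B_w=\{b\in N(w):\mbox{no vertex of $C_w$ is bad for $b$}\}.$$
Then $B_w$ and $C_w$ are disjoint subsets of $N(w)$, and any $b\in B_w$ and $c\in C_w$ have at least four common neighbors. A {\it link} is a path $b,a,c$ in $H$ with $b\in B_w$ and $c\in C_w$, and $a$ is its {\it middle}. Let $G_w$ be the union of all links. We show that $G_w$ is large for some choice of $R$ and $w$, and strongly $C_8$-connected for every choice.

\begin{lemma}\label{count}
There are $R$ and $w$ for which $G_w$ has at least $d^2-4n\sqrt d$ edges.
\end{lemma}

\begin{proof}
Put each vertex in $R$ independently with probability $p=1/(2\sqrt d)$. Consider all walks $w,b,a$ in $H$, allowing $a=w$. By convexity there are $\sum_b|N(b)|^2\ge nd^2$ of them. Such a walk {\it fails} if
\begin{itemize}
\item[(i)] $R$ contains a vertex $c\in N(w)$ that is bad for $b$, or
\item[(ii)] $R$ contains no vertex of $N(w,a)$.
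\end{itemize}
If the walk does not fail, then $b\in B_w$ and $a$ has a neighbor in $C_w$, so $ba$ is an edge of $G_w$. Since $H$ is bipartite, different walks starting at $w$ give different edges.

For (i), we count the ways to choose a walk $w,b,a$ and a vertex $c\in N(w)$ bad for $b$. There are $nd$ choices for the ordered edge $(b,a)$. As $w\in N(b,c)$, there are then at most $n$ choices of $w$ for $c=b$, and at most three for each other $c$. This gives at most $4n^2d$ choices in all, and $c\in R$ with probability $p$. So the expected number of walks satisfying (i) is at most $4pn^2d$.

For (ii), fix the ordered pair $(w,a)$ and let $r=|N(w,a)|$. There are $r$ walks with these ends, and the expected number of them satisfying (ii) is
$$r(1-p)^r\le\sum_{i\ge0}(1-p)^i=1/p.$$

Hence the expected number of failing walks is at most $4pn^2d+n^2/p=4n^2\sqrt d$. For some $R$, at least $nd^2-4n^2\sqrt d$ walks do not fail, and at least a $1/n$ fraction of these start at the same vertex $w$.
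\end{proof}

\begin{lemma}\label{cycles}
For all $R$ and $w$, the graph $G_w$ is strongly $C_8$-connected.
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be distinct edges of $G_w$, lying on links $b,a,c$ and $b',a',c'$ respectively. Since $H$ is bipartite, no middle lies in $B_w\cup C_w$. Any vertex of $B_w$ is joined to any vertex of $C_w$ by at least four links, one of which has middle $w$. Below, $x$ and $y$ denote middles of links between the vertices listed next to them. Having four choices each time, we take $x$ and $y$ distinct and outside $\{a,a'\}$.

\medskip
{\bf Case 1:} $a=a'$. Write $e=au$ and $e'=au'$. If one of $u,u'$ is in $B_w$ and the other in $C_w$, use the 4-cycle $a,u,x,u'$. Otherwise both are in $B_w$, say, and we use the 6-cycle $a,u,x,c,y,u'$.

\medskip
{\bf Case 2:} $a\ne a'$ and $w\notin\{a,a'\}$. If the two links share both ends, they form a 4-cycle. If they share one end, they form a path of length four, which $w$ completes to a 6-cycle. If they share no end, then $e$ and $e'$ are disjoint and lie on the 8-cycle $b,a,c,x,b',a',c',y$.

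\medskip
{\bf Case 3:} $a\ne a'$ and $w\in\{a,a'\}$. By symmetry we may assume that $a=w$ and $e=wb$. If $b=b'$, use the 4-cycle $w,b,a',c'$. Otherwise use the 6-cycle $w,b,x,c',a',b'$. In both cases the cycle contains $e$ and the whole link $b',a',c'$.

\medskip
Each of these cycles lies in $G_w$, and length eight was needed only for disjoint edges.
\end{proof}

The two lemmas give a strongly $C_8$-connected subgraph with at least $(1-4n/d^{3/2})d^2$ edges. Since $d\ge n/k$, we have $4n/d^{3/2}\le4\sqrt{k^3/n}\le1$, and Theorem \ref{main} follows. \hfill$\Box$

\section{Concluding Remarks}

\begin{itemize}

\item For $d\gg n^{2/3}$, the two lemmas find $(1-o(1))d^2$ edges in any bipartite graph of average degree $d$. Disjoint copies of $K_{d,d}$ show that this is asymptotically sharp. For general graphs with $k\to\infty$ and $k=o(n^{1/3})$, disjoint cliques of order about $2n/k$ show that Theorem \ref{main} is within a factor $2+o(1)$ of the truth. For fixed $k$, the theorem gives the constant-density result of \cite{DER91} without the regularity lemma.

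\item The same construction reaches the endpoint $\beta=1/3$ if the events (i) and (ii) are estimated together.

\begin{proposition}\label{endpoint}
If $n\ge36k^2$, then every graph with $n$ vertices and at least $n^2/k$ edges has a strongly $C_8$-connected subgraph with at least $\frac18\big(1-e^{-n/(256k^3)}\big)n^2/k^2$ edges.
\end{proposition}

\begin{proof}
Keep the notation of Section 2, so that $d\ge n/k\ge6\sqrt n$. For a walk $w,b,a$, let $S=N(w,a)$ and let $T$ be the set of vertices of $N(w)$ that are bad for $b$. We discard three classes of walks, each of size at most $nd^2/4$.

First discard the walks with $|T|>16n/d$. The bound on their number holds because the sum of $|T|$ over all walks is at most $4n^2d$, as shown in Lemma \ref{count}. Next discard those with $|S|\le d^2/(4n)$, of which each ordered pair $(w,a)$ contributes at most $d^2/(4n)$. Finally discard those for which $S\cap T$ contains some $c\ne b$. Here $w$ and $a$ are among the at most three common neighbors of $b$ and $c$, so there are at most $9n^2\le nd^2/4$ such walks.

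At least $nd^2/4$ walks remain, and each has $|S\setminus T|=|S|-1\ge d^2/(8n)$. Now choose $R$ with $p=d/(32n)$. For a remaining walk, $R$ misses $T$ with probability at least $1/2$. Independently, $R$ meets $S\setminus T$ with probability at least $1-e^{-d^3/(256n^2)}\ge 1-e^{-n/(256k^3)}$. If both events occur, the walk does not fail. Averaging over $R$ and $w$ and applying Lemma \ref{cycles} completes the proof.
\end{proof}

Thus the $C_8$-connected subgraph in Li's theorem can be taken to be strongly $C_8$-connected throughout his range $k\le n^{1/3}$.

\item For $1/3<\beta<1/2$ and large $n$, Proposition \ref{endpoint} gives $\Omega(n^{3-5\beta})$ edges, which is less than $n^{2-2\beta}$. We do not know whether Problem \ref{problem} has a positive answer in this range. As observed in \cite{FS}, the answer is negative when $\beta$ is close to $1$.

\end{itemize}

\begin{thebibliography}{9}

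\bibitem{ChGr} F. Chung and R. Graham, {\it Erd\H{o}s on Graphs: His Legacy of Unsolved Problems}, A K Peters, 1998.

\bibitem{DE} R. Duke and P. Erd\H{o}s, Subgraphs in which each pair of edges lies in a short common cycle, {\it Congr. Numer.} {\bf 35} (1982), 253--260.

\bibitem{DER84} R. Duke, P. Erd\H{o}s, and V. R\"odl, More results on subgraphs with many short cycles, {\it Congr. Numer.} {\bf 43} (1984), 295--300.

\bibitem{DER91} R. Duke, P. Erd\H{o}s, and V. R\"odl, Extremal problems for cycle-connected graphs, {\it Congr. Numer.} {\bf 83} (1991), 147--151.

\bibitem{FS} J. Fox and B. Sudakov, On a problem of Duke--Erd\H{o}s--R\"odl on cycle-connected subgraphs, {\it J. Combin. Theory Ser. B} {\bf 98} (2008), 1056--1062.

\bibitem{DRC} J. Fox and B. Sudakov, Dependent random choice, {\it Random Structures Algorithms} {\bf 38} (2011), 68--99.

\bibitem{Go} W. T. Gowers, A new proof of Szemer\'edi's theorem for arithmetic progressions of length four, {\it Geom. Funct. Anal.} {\bf 8} (1998), 529--551.

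\bibitem{Li} E. Li, On the Duke--Erd\H{o}s--R\"odl problem at the one-third threshold, arXiv:2606.06522, 2026.

\bibitem{SSV} B. Sudakov, E. Szemer\'edi, and V. Vu, On a question of Erd\H{o}s and Moser, {\it Duke Math. J.} {\bf 129} (2005), 129--155.

\end{thebibliography}

\end{document}
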